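# A Short Proof of the Classification of Possible and Necessary Winners under Common Voting Rules

Claude

*Autonomous unpublished manuscript*

## Abstract

When votes are partial orders, an alternative is a *possible winner* if it wins under some completion of the votes, and a *necessary winner* if it wins under all of them. Xia and Conitzer (2011) classified the complexity of both questions for a class of positional scoring rules, Copeland, maximin, Bucklin, ranked pairs, voting trees, and plurality with runoff.

We give a short, self-contained proof of this classification. One reduction handles Borda, $k$-approval, Bucklin, and a wider class of scoring rules than the original. It replaces the usual construction of prescribed scores by an averaging argument. One lemma handles the four rules based on pairwise comparisons, and two small reductions handle plurality with runoff. No reduction uses more undetermined pairs per vote than the original one.

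## 1. Introduction

Agents who must choose among many alternatives often rank them only partially. Konczak and Lang (2005) proposed two questions about such an election: can a given alternative still win, and is it certain to win? Each question has two versions, according to whether a shared victory counts.

Xia and Conitzer (2011) answered these questions for unweighted votes and an unbounded number of alternatives. Their hardness results come from nine separate reductions, and all but one hold even for votes that are almost linear. Much of the work in these reductions, and in later ones for scoring rules, goes into the fixed votes that adjust the scores. In this paper we show that most of this work can be avoided.

### 1.1 Our Contributions

We prove the classification in Table 1. Here PW and NW are the possible and necessary unique-winner problems, and PcW and NcW are their co-winner versions.

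| Rule | PW, PcW | NW, NcW | Pairs, 2011 | Pairs, here |
|---|---|---|---|---|
| Scoring rules of Theorem 1 (incl. Borda, $k$-approval for $k\ge2$) | NP-complete | P | 4 | 4 |
| Bucklin | NP-complete | P | 16 | 4 |
| Maximin | NP-complete | P | 4 | 4 |
| Copeland | NP-complete | coNP-complete | 8 | 8 |
| Ranked pairs | NP-hard | coNP-hard | 8 | 8 |
| Voting trees of Theorem 6 (incl. balanced trees) | NP-complete | coNP-complete | 16 | 16 |
| Plurality with runoff | PW: NP-complete; PcW: P | NW: P; NcW: coNP-complete | PW: no bound; NcW: 4 | PW: 2; NcW: 3 |

Table 1: The classification. The last two columns bound the number of undetermined pairs per vote in the hardness results.

There are three simplifications.

1. **Scoring rules and Bucklin.** We build the whole election from sets of cyclic shifts, each with one vote altered. The distinguished alternative then has exactly the average score, so it wins only if everybody ties. No scores have to be prescribed, and the shape of the scoring vector requires no case distinction.
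2. **Pairwise rules.** We encode the NP-complete problem once, in a lemma that mentions no voting rule. Each rule then needs only a small table of margins. For Copeland, it is a linear order with one or two pairs reversed.
3. **Plurality with runoff.** A direct count replaces the five intermediate claims in the original proof for PW.

For ranked pairs, Xia and Conitzer state completeness for all four problems. Under their tiebreaking convention, two of these membership claims are false unless NP = coNP (Section 3). We prove the other two and all four hardness claims. We also prove all four completeness claims for a fixed tiebreaking order.

### 1.2 Related Work since the Original Classification

Betzler and Dorn (2010) and Baumeister and Rothe (2012) classified the possible winner problem for all pure scoring rules. The simplest proofs we know for scoring rules are those of Dey and Misra (2017) and Chakraborty and Kolaitis (2020). Both use three-dimensional matching, as we do. Both also split into cases by the shape of the scoring vector, and both rely on a separate lemma that realizes prescribed scores. Dey and Misra further obtain hardness with two undetermined pairs for Copeland, maximin, and Bucklin, which we do not attempt. Neither paper treats ranked pairs, voting trees, or plurality with runoff.

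Several of our ingredients are borrowed.

- Betzler and Dorn adjust scores by altering one vote in a set of cyclic shifts. We put the partial votes themselves into such sets.
- The partial order in Theorem 1 occurs in the $k$-approval proof of Xia and Conitzer, and a close relative occurs in that of Chakraborty and Kolaitis.
- The partial orders in Lemma 2 are the common form of four gadgets of Xia and Conitzer.
- Theorem 7 adapts the "one large job or two small jobs" reduction of Lenstra, Shmoys, and Tardos (1990).
- The algorithms in Section 5 are condensed versions of those of Xia and Conitzer.

## 2. Preliminaries

There are $m$ alternatives and $n$ votes. In a profile of linear orders, $N(a,b)$ counts the votes with $a$ above $b$. The *margin* is $D(a,b)=N(a,b)-N(b,a)$, and $a$ *beats* $b$ if $D(a,b)>0$. We consider the following rules.

1. *Scoring rules.* Integers $s_m(1)\ge\dots\ge s_m(m)$ give the points for each position, and the highest total wins. Borda has $s_m(i)=m-i$. Under $k$-approval, the first $k$ positions get 1 and the others get 0.
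2. *Bucklin.* The score of $a$ is the least $k$ such that more than $n/2$ votes have $a$ in their top $k$. The lowest score wins.
3. *Maximin.* The score of $a$ is $\min_{b\ne a}D(a,b)$. The highest score wins.
4. *Copeland.* The alternatives that beat the most others win. Our instances have no pairwise ties, so the value of a tie is irrelevant.
5. *Ranked pairs.* The arcs $a\to b$ are examined by nonincreasing margin, and each is locked unless it closes a cycle. The top of the resulting order wins.
6. *Voting trees.* The alternatives label the leaves of a binary tree $T_m$, which is played as a knockout tournament by majority.
7. *Plurality with runoff.* The two alternatives with the most first places meet in a majority vote.

We assume that $s_m$ and $T_m$ are computable in time polynomial in $m$. For the last three rules we use *parallel-universes tiebreaking*: an alternative is a winner if it wins for some way of breaking the ties.

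## 3. Possible/Necessary Winners

An *extension* of a profile of partial orders replaces each vote by a linear order containing it. A pair of alternatives is *undetermined* in a vote if the vote does not compare them.

**Definition 1** *Given a profile of partial orders and an alternative $c$, PW asks whether $c$ is the only winner in some extension, and NW asks whether this holds in every extension. PcW and NcW ask the same questions with "a winner" in place of "the only winner".*

For every rule except ranked pairs, the set of winners of a linear profile is computable in polynomial time. (For a tree, compute from the leaves upward the set of alternatives that can reach each node.) Hence PW and PcW are in NP, and NW and NcW are in coNP.

For ranked pairs, guessing the tiebreaking along with the extension puts PcW in NP and NW in coNP. However, already for linear profiles it is NP-complete to recognize a ranked pairs winner, and coNP-complete to recognize a unique one (Brill & Fischer, 2012). So neither PW ∈ NP nor NcW ∈ coNP can hold unless NP = coNP. Our proofs do not use this result.

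## 4. Hardness Results

All reductions start from the following NP-complete problem (Garey & Johnson, 1979).

**Definition 2 (3DM)** *The input consists of disjoint sets $X=\{x_1,\dots,x_q\}$, $Y=\{y_1,\dots,y_q\}$, $Z=\{z_1,\dots,z_q\}$ and a set $\mathcal S\subseteq X\times Y\times Z$ of $t$ triples. The question is whether there is a* perfect matching, *that is, a set of triples containing each element of $E=X\cup Y\cup Z$ exactly once.*

We assume $1\le q\le t$. For $M\subseteq\mathcal S$, let $\deg_M(v)$ be the number of triples of $M$ containing $v$. The elements of $E$ will always be alternatives. All our partial orders have the same form.

**Definition 3** *Let $A$ and $B$ be disjoint lists of alternatives. Take a linear order in which $A$ is immediately followed by $B$, and delete the comparisons between $A$ and $B$. We denote the result by $[A\mid B]$, and call the positions of $A$ and $B$ its* window. *The extension $AB$ is the* default, *and $BA$ is the* swap.

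This vote has $|A||B|$ undetermined pairs. The order outside the window is arbitrary but fixed.

**Example 1** *Besides the default $wxyz$ and the swap $yzwx$, the vote $[wx\mid yz]$ has the extensions $wyxz$, $wyzx$, $ywxz$, and $ywzx$. In all four, $x$ and $z$ take the last two places of the window.*

We begin with scoring rules. The *excess* of an alternative is its score minus the average score. Excesses sum to zero, and they add when profiles are combined.

**Definition 4** *Take a linear order containing the list $L$ in specified consecutive positions, and form its $m$ cyclic shifts. In the unshifted vote, replace $L$ by a linear or partial order $O$ on the same alternatives. The resulting $m$ votes form the* packet *$\langle L\to O\rangle$.*

Before the replacement, every alternative takes every position once. So in any extension of a packet, **the excess of an alternative equals the number of points it gains from the replacement.**

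**Theorem 1** *Consider a scoring rule, and suppose there is a polynomial $f$ such that for every $i$ some $m$ with $i\le m\le f(i)$ satisfies $s_m(2)>s_m(m-1)$. Then PW and PcW are NP-complete, even if no vote has more than 4 undetermined pairs.*

*Proof.* Find such an $m\ge3q+3$. Choose four consecutive positions whose successive score gaps $g_1,g_2,g_3$ satisfy $g_2>0$, and use them as the window. Put $\alpha=g_1+g_2>0$ and $\beta=g_2+g_3>0$.

**Alternatives:** $E\cup\{c,w,d\}$, padded to size $m$.

**First part of the profile:** a packet $\langle wxyz\to[wx\mid yz]\rangle$ for each $(x,y,z)\in\mathcal S$.

**Second part of the profile:** a packet $\langle y_iz_iwx_i\to wx_iy_iz_i\rangle$ for each $i\le q$.

We claim that *some extension makes all excesses zero if and only if there is a perfect matching.*

A swap moves $\alpha$ points from $w$ to $y$ and $\beta$ points from $x$ to $z$. Each packet of the second part does the opposite. So if we swap the votes of the triples in $M$ and leave the others at their default, the excesses of $w$, $x\in X$, $y\in Y$, and $z\in Z$ are
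$$\alpha(q-|M|),\qquad \beta(1-\deg_M(x)),\qquad \alpha(\deg_M(y)-1),\qquad \beta(\deg_M(z)-1).$$
All other excesses are zero, and these vanish exactly when $M$ is a perfect matching.

Defaults, swaps, and the second part all contribute zero to the total excess of $X\cup Z$. By Example 1, any other extension of a vote contributes $-g_2<0$. So no such extension occurs when all excesses are zero, and the claim follows.

The excess of $c$ is always zero. Since excesses sum to zero, $c$ is a co-winner exactly when all of them are zero. This proves the theorem for PcW.

For PW, we give $c$ the smallest possible lead. Every excess has the form $n_1g_1+n_2g_2+n_3g_3$ with integers $|n_i|\le t+q$. Find by enumeration the least positive number $\delta$ of this form, together with its coefficients. For each $i$, add $|n_i|$ packets that exchange $c$ and $d$ across the gap $g_i$, raising $c$ if $n_i>0$ and lowering it otherwise.

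Now $c$ has excess $\delta$ and $d$ has excess $-\delta$. The other excesses are unchanged, so they sum to zero and none lies strictly between $0$ and $\delta$. Hence $c$ is the unique winner exactly when they are all zero. □

**Corollary 1** *The conclusion of Theorem 1 holds for Borda, for $k$-approval with any fixed $k\ge2$, and for every rule covered by Theorem 1 of Xia and Conitzer (2011).*

*Proof.* Their hypothesis supplies, for some $m$ between $i$ and $f(i)$, five consecutive strictly decreasing entries of $s_m$. This implies $s_m(2)>s_m(m-1)$. Borda satisfies this inequality for $m\ge4$, and $k$-approval for $m\ge k+2$. □

**Theorem 2** *For Bucklin, PW and PcW are NP-complete, even if no vote has more than 4 undetermined pairs.*

*Proof.* Take an even $m\ge3q+3$, put $k=m/2$, and use the two instances just constructed for $k$-approval. The average $k$-approval score is $n/2$. So an alternative has Bucklin score at most $k$ exactly when its excess is positive.

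In the PcW instance, $c$ takes every position equally often, so its Bucklin score is $k+1$. In the PW instance, $(g_1,g_2,g_3)=(0,1,0)$, and we add a single packet, which moves $c$ from position $k+1$ to position $k$. Then $c$ has Bucklin score $k$. In both instances, $c$ wins in the required sense exactly when no other alternative has positive excess. This is the same condition as under $k$-approval. □

We turn to the pairwise rules. A *margin table* is an integer function on pairs of distinct alternatives such that $F(a,b)=-F(b,a)$ and all values have the same parity. All tables below have polynomially bounded values.

**Lemma 1 (McGarvey, 1953)** *Given a linear profile and a margin table $F$, we can add linear votes in polynomial time so that $D=F$.*

*Proof.* Add one vote if the parity is wrong. Let $R$ list the alternatives other than $a$ and $b$, and let $\bar R$ be its reverse. The two votes $abR$ and $\bar Rab$ raise $D(a,b)$ by 2 and affect no other pair. Repeat as needed. □

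Choose an alternative $p\notin E$. Give each $u\in E\cup\{p\}$ an *opponent* $u'\notin E\cup\{p\}$; opponents may coincide. The *contests* are the ordered pairs $(p,p')$ and $(v',v)$ for $v\in E$. Given a margin table $F$, a contest $(a,b)$ *fails* in an extension if $D(a,b)<F(a,b)$.

**Lemma 2** *Given the opponents and $F$, we can construct in polynomial time a profile with these properties.*

*(a) In every extension, each margin differs from $F$ by an even number of absolute value at most $2t$. It equals $F$ unless the pair consists of an opponent and a member of $E\cup\{p\}$.*

*(b) If there is a perfect matching, some extension has $D=F$ on all contests.*

*(c) If there is none, some contest fails in every extension.*

*If there are $h$ distinct opponents, no vote has more than $4\min(h,4)$ undetermined pairs.*

*Proof.* For each triple $(x,y,z)$, take the vote $[p'x'y'z'\mid xyzp]$, keeping only the first occurrence of a repeated opponent. By Lemma 1, add linear votes so that the default extension has margins $F$, except that
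$$D(p,p')=F(p,p')-2q\qquad\text{and}\qquad D(v',v)=F(v',v)+2\quad(v\in E).$$
In an extension, let $n_u$ count the votes whose window contains $u$ and has $u$ above $u'$. Then
$$D(p,p')=F(p,p')+2(n_p-q),\qquad D(v',v)=F(v',v)+2(1-n_v).$$
Since only $t$ votes vary, (a) holds. Swapping the votes of a perfect matching gives (b).

If no contest fails, then $n_p\ge q$ and every $n_v\le1$. A vote with $p$ above $p'$ must be the swap, so it counts toward $n_x$, $n_y$, and $n_z$. Thus there are $q$ disjoint triples, which proves (c). □

**Theorem 3** *For maximin, PW and PcW are NP-complete, even if no vote has more than 4 undetermined pairs.*

*Proof.* Apply Lemma 2 to $E\cup\{c,w,d\}$, with $p=c$ and with $w$ as the only opponent. Let $\varepsilon=2$ for PcW and $\varepsilon=0$ for PW. For all $v\in E$, set
$$F(w,v)=F(v,d)=F(d,w)=2,\qquad F(w,c)=F(d,c)=\varepsilon,$$
and let $F$ be zero on the other pairs. Only the margins of contests vary. So $d$ always scores $-2$, and $c$ scores at most $-\varepsilon$.

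If $D=F$, then $c$ scores $-\varepsilon$ and everybody else scores $-2$, so $c$ wins in the required sense. If $(c,w)$ fails, then $c$ scores at most $-2-\varepsilon$. If $(w,v)$ fails, then $v$ scores $0$. In either case somebody else scores at least $\varepsilon$ more than $c$, so $c$ does not win in the required sense. □

For the next three rules we name two alternatives $c$ and $w$, and build an instance of each of the following types.

- **Type I.** If there is a perfect matching, $c$ is a co-winner in some extension. Otherwise $w$ is the unique winner in every extension.
- **Type II.** If there is a perfect matching, $c$ is the unique winner in some extension. Otherwise $w$ is a co-winner in every extension.

Type I shows that PcW is NP-hard and NW is coNP-hard. Type II does the same for PW and NcW.

For Copeland and voting trees, it suffices to specify a tournament that contains the contests as arcs. We set $F=1$ on the contests and $F=2t+1$ on its other arcs. By Lemma 2(a), *the majority relation of any extension is this tournament with the failed contests reversed.*

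**Theorem 4** *For Copeland, PW and PcW are NP-complete and NW and NcW are coNP-complete, even if no vote has more than 8 undetermined pairs.*

*Proof.* Use the alternatives $E\cup\{c,w,d,e,b\}$, with $p=d$, $p'=w$, and $v'=c$ for all $v\in E$. Start from a linear order
$$w\succ c\succ e\succ E\succ d\succ b$$
and reverse the pair $\{w,d\}$. For Type II, also reverse $\{w,b\}$.

We count defeats. In every extension, each alternative other than $c$ and $w$ has at least two. If no contest fails, then $c$ has one, while $w$ has one in Type I and two in Type II. So $c$ is a co-winner in Type I and the unique winner in Type II.

Each failed contest either adds a defeat to $c$ or removes one from $w$. So after any failure, $w$ is the unique winner in Type I and a co-winner in Type II. □

**Theorem 5** *For ranked pairs, PW and PcW are NP-hard and NW and NcW are coNP-hard, even if no vote has more than 8 undetermined pairs.*

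*Proof.* Use the alternatives $E\cup\{c,w,a\}$, with $p=c$, $p'=w$, and $v'=a$ for all $v\in E$. Set

- $F=10t$ on the *heavy* arcs $c\to a$ and $w\to v$, for $v\in E$;
- $F=4t$ on the *light* arcs $w\to c$ and $v\to a$, for $v\in E$;
- $F(a,w)=4t$ for Type I, and $F(a,w)=4t+2$ for Type II;
- $F=0$ on the other pairs.

By Lemma 2(a), the listed arcs are exactly the arcs of positive margin in every extension. The margin of $a\to w$ is constant, and the heavy arcs are examined before it.

If $a\to w$ is examined before all light arcs, it is locked. The paths $c\to a\to w\to v$ then make $c$ the winner.

Suppose instead that some light arc comes before $a\to w$. The heavy and light arcs form an acyclic graph, so this light arc is locked, and with a heavy arc it gives a path from $w$ to $a$. Thus $a\to w$ is rejected, all heavy and light arcs are locked, and $w$ wins.

The light arcs are the reversed contests. So if no contest fails, all light margins are at most $4t$, and otherwise one is at least $4t+2$. Comparing these values with $F(a,w)$ gives Types I and II. □

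The proof also works when ties are broken by a fixed order on arcs. Put $F=4t+2$ on $a\to w$ and on the light arcs that follow it in that order, and keep $F=4t$ on the other light arcs. Then $c$ wins if no contest fails, and $w$ wins otherwise. Winners are now computable in polynomial time, so all four problems are complete for their classes.

**Theorem 6** *Consider a voting tree rule, and suppose there is a polynomial $f$ such that for every $i$ some $T_m$ with $i\le m\le f(i)$ has $i$ pairs of sibling leaves. Then PW and PcW are NP-complete and NW and NcW are coNP-complete, even if no vote has more than 16 undetermined pairs. In particular, this holds for balanced trees.*

*Proof.* Take $i=6q+2$. One of the two subtrees of the root, say $H$, contains $3q+1$ pairs of sibling leaves. Name them $\{c,c'\}$ and $\{v,v'\}$ for $v\in E$. Let $p=c$, and let $w$ be a leaf outside $H$. Start from a linear order
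$$w\succ E\succ c\succ\text{all others}$$
and reverse $\{w,c\}$ and all the pairs $\{v,v'\}$.

Since $w$ loses only to $c$, it reaches the final. So $c$ is the unique winner if it wins $H$, and $w$ is the unique winner otherwise.

If no contest fails, all of $E$ is eliminated in its first matches, and $c$ wins $H$. If $(c,c')$ fails, $c$ is eliminated. If $(v',v)$ fails, then $v$ survives its first match. A member of $E$ that survives its first match can lose in $H$ only to another member of $E$, so a member of $E$ wins $H$. The instance is therefore of both types. □

For plurality with runoff we must also control first places. All windows below are at the top of the vote.

**Lemma 3** *Suppose we are given votes of the form $[A\mid B]$ on at least four alternatives, a margin table $F$, and a polynomially bounded integer $h(u)$ for each $u\ne c$. We can add linear votes in polynomial time so that, for some $\ell$:*

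*(a) the default extension has margins $F$ and gives each $u\ne c$ exactly $\ell+h(u)$ first places;*

*(b) in every extension, $c$ has more first places than any other alternative.*

*Proof.* Apply Lemma 1. Let $K$ be the current number of votes plus $\max|h(u)|$, and let $\ell=3K$. A vote $u\succ\dots\succ c$ and its reverse change no margin, and give one first place each to $u$ and $c$. Add such pairs until (a) holds. Each $u$ needs at least $2K$ pairs, so $c$ has at least $6K$ first places. Nobody else can have more than $4K$. □

By (b), $c$ is in every runoff. Its possible rivals are the *runners-up*, the other alternatives with the most first places. We take $F=\pm1$, with arbitrary signs where none are specified, so there are no pairwise ties. Thus $c$ is the unique winner exactly when it beats all runners-up, and a co-winner exactly when it beats at least one. (In Theorem 8, some values of $F$ are $\pm3$ instead.)

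**Theorem 7** *For plurality with runoff, PW is NP-complete, even if no vote has more than 2 undetermined pairs.*

*Proof.* The alternatives are $E\cup\mathcal S\cup\{c\}$. Each triple $S=(x,y,z)$ has three votes:
$$[xc\mid S],\qquad[y\mid S],\qquad[z\mid S].$$
Apply Lemma 3 with $F(v,c)=F(c,S)=1$ for all $v\in E$ and $S\in\mathcal S$. Set $h(S)=-2$, $h(x)=\deg_{\mathcal S}(x)-2$ for $x\in X$, and $h=0$ on $Y\cup Z$.

In an extension, let $M$ be the set of triples that do not top their first vote. Then each $x\in X$ has $\ell-2+\deg_M(x)$ first places. All elements beat $c$, and so do all triples outside $M$.

Given a perfect matching, swap the last two votes of each triple in it and the first vote of every other triple. The triples of the matching have $\ell$ first places and lose to $c$. All other rivals have $\ell-1$. So $c$ is the unique winner.

Conversely, suppose $c$ is the unique winner. Then all runners-up lie in $M$, so they have at most $\ell$ first places. Hence the elements and the triples outside $M$ have at most $\ell-1$. This gives $\deg_M(x)\le1$ for $x\in X$, so $|M|\le q$.

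It also forces each $v\in Y\cup Z$ to give up a first place to a triple containing it. That triple lies in $M$, since otherwise it would have at least $\ell$ first places. So $M$ covers $Y\cup Z$ with at most $q$ triples, no two of which share an element of $X$. It is a perfect matching. □

**Theorem 8** *For plurality with runoff, NcW is coNP-complete, even if no vote has more than 3 undetermined pairs.*

*Proof.* The alternatives are $E\cup\{c\}$, and each triple has the vote $[xyz\mid c]$. Apply Lemma 3 with $h=0$, with $F(c,x)=1$ for $x\in X$, and with $F(v,c)=3$ for $v\in Y\cup Z$.

In an extension, let $M$ be the set of triples whose vote is swapped. Each $x\in X$ has $\ell-\deg_M(x)$ first places and loses to $c$. Each $v\in Y\cup Z$ has $\ell$ first places and is therefore a runner-up.

If $c$ is not a co-winner, then no $x\in X$ is a runner-up, so $M$ covers $X$ and $|M|\ge q$. Also, every $v\in Y\cup Z$ beats $c$, so $\deg_M(v)\le1$. Hence $M$ is a perfect matching. Conversely, if we swap the votes of a perfect matching and leave the rest at their default, the runners-up are $Y\cup Z$, and they all beat $c$. □

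## 5. Polynomial-time Algorithms for Possible and Necessary Winner Problems

The first two algorithms look for a rival $w$ that can catch up with $c$. The next lemma shows that few extensions of each vote need to be considered.

**Lemma 4** *Given a partial order $O$ and alternatives $c\ne w$, we can list in polynomial time at most $m$ extensions with the following property. For every extension $V$ of $O$, some listed extension ranks $w$ at least as high as $V$ does and $c$ at least as low.*

*Proof.* Let $U=\{a:a\succeq_Ow\}$, $L=\{a:c\succeq_Oa\}$, and $B=U\cap L$, and let $R$ be the set of alternatives outside $U\cup L$. Order each of $U\setminus L$, $B$, $R$, and $L\setminus U$ consistently with $O$. For each cut of $R$ into a prefix $R_1$ and a suffix $R_2$, list
$$(U\setminus L)\succ R_1\succ B\succ R_2\succ(L\setminus U).$$
This extends $O$, because $U\setminus L$ is upward closed, $L\setminus U$ is downward closed, and no member of $R$ is comparable with a member of $B$.

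If $B$ is empty, $w$ has its best possible position $|U|$, and $c$ has its worst, $m+1-|L|$.

Otherwise $B$ begins with $c$ and ends with $w$. Let $c$ have position $i$ in $V$. Since $i\le m+1-|L|=|U\setminus L|+|R|+1$, some cut puts $c$ in position $\max(i,|U\setminus L|+1)$. It puts $w$ in position $\max(i+|B|-1,|U|)$, and both terms are at most the position of $w$ in $V$. □

**Proposition 1** *NW and NcW are in P for every scoring rule and for Bucklin.*

*Proof.* For a scoring rule, fix $w\neq c$ and maximize the score of $w$ minus the score of $c$. This can be done vote by vote over the lists of Lemma 4. The answer to NW is yes exactly when the maximum is negative for every $w$. For NcW it must be nonpositive.

For Bucklin, the answer to NW is no exactly when, for some $w\ne c$, some $k$, and some extension, more than $n/2$ votes have $w$ in the top $k$ and at most $n/2$ have $c$ in the top $k-1$. For NcW, replace $k-1$ by $k$. Fix $w$ and $k$. It suffices to use listed extensions, each of which adds a vector in $\{0,1\}^2$ to the two counts. Process the votes in turn, keeping the set of attainable pairs of counts. This set has at most $(n+1)^2$ members. □

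**Proposition 2** *NW and NcW are in P for maximin.*

*Proof.* The answer to NW is no exactly when there are $w,u\ne c$ and an extension with $N(w,a)\ge N(c,u)$ for all $a\ne w$. For NcW the inequalities are strict. Fix $w$ and $u$.

For each vote $O$, let $O'=O$ if $c\succ_Ou$. Otherwise let $O'$ be the transitive closure of $O$ together with $u\succ c$. Extend $O'$ to a linear order $V^*$ in which $w$ is preceded only by the alternatives above it in $O'$.

This choice maximizes the vote's contribution to $N(w,a)-N(c,u)$ for all $a$ at once. Among extensions of $O'$ this is immediate. Any other extension of $O$ has $c$ above $u$ while $V^*$ does not, so it contributes at most 0 while $V^*$ contributes at least 0. It therefore suffices to test one profile for each pair $(w,u)$. □

**Proposition 3** *PcW and NW are in P for plurality with runoff.*

*Proof.* For PcW, try each rival $d$ for the runoff. Call a vote $O$ *forced* if $d\succ_Oc$, and let $n_0$ be the number of forced votes. Any maximal alternative $a$ of a vote can be ranked first. If the vote is unforced and $a\ne d$, we can also rank $c$ above $d$, by continuing with $c$ and its predecessors in a consistent order. So only the choice of first places matters.

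Try all values of three numbers: the number $\ell_0$ of first places of $c$, and the numbers $\ell_1$ and $\ell_2$ of first places of $d$ in forced and unforced votes. Require $n_0+\ell_2\le n/2$, so that $c$ does not lose to $d$.

Split $d$ into two copies, one for each kind of vote. We must assign each vote to one of its maximal alternatives so that $c$ and the two copies receive exactly $\ell_0$, $\ell_1$, and $\ell_2$ votes, and every other alternative receives at most $\min(\ell_0,\ell_1+\ell_2)$. This is a bipartite assignment problem with degree bounds, which network flow solves in polynomial time.

Finally, $c$ is a necessary unique winner exactly when no other alternative is a possible co-winner. □

## 6. Conclusion and Future Work

The hardness half of the classification follows from four constructions: packets for scoring rules and Bucklin, contests for the pairwise rules, and two small gadgets for plurality with runoff. Every partial order in them consists of two adjacent lists that are left uncompared.

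Lemma 2 does not depend on the rule, so it may be useful for other rules defined by majority margins. It would also be interesting to find the least number of undetermined pairs that makes the problems hard for ranked pairs and for voting trees.
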